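\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\fl}{{\overline{\mathbb F}_\ell}}
\newcommand{\ql}{{\overline{\mathbb Q}_\ell}}
\newcommand{\zl}{{\overline{\mathbb Z}_\ell}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathrm F}
\newcommand{\mG}{\mathrm G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fo}{\mathfrak o}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\bi}{\mathbf i}
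\newcommand{\bj}{\mathbf j}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\title{Banal representations of classical groups need not lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been asserted that, for a banal prime $\ell$, all irreducible smooth
$\fl$-representations of a symplectic, split orthogonal, unramified unitary or
general linear $p$-adic group lift to $\ql$. We show that this is false, for
each of these families and each base field, once the rank is large. It fails
for instance for $\mathrm{Sp}_{50000}(\mathbb Q_3)$ and $\ell=65537$. The proof
is an elementary version of Williamson's torsion explosion, carried out in the
Iwahori--Hecke algebra. We also prove a corrected statement: at any fixed
level, lifts exist for all but finitely many $\ell$.
\end{abstract}

\section{Introduction}

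Fix a non-archimedean local field $\FF$ with $\operatorname{char}\FF\ne2$, whose
residue field $k$ has $q$ elements and characteristic $p$. Throughout, $\mG$ is
one of
\[
\mathrm{GL}_N,\quad \mathrm{Sp}_{2N},\quad \mathrm O_{2N},\quad
\mathrm O_{2N+1},\quad \mathrm U_{2N},\quad \mathrm U_{2N+1},
\]
where the orthogonal groups are split and the unitary groups unramified. We
write $G=\mG(\FF)$ and call $N$ the rank. All representations are smooth.

\begin{definition}
A prime $\ell$ is \emph{banal} if $\ell\nmid|\mG(k)|$. An irreducible
$\fl$-representation $\pi$ of $G$ \emph{lifts} if
$\pi\cong\fo\otimes_\zl\fl$, where $\fo$ is a $G$-stable $\zl$-module spanned
by a basis of an irreducible $\ql$-representation.
\end{definition}

For banal $\ell$, cuspidal representations lift by a theorem of Dat, Helm,
Kurinczuk and Moss \cite[Proposition 4.15]{DHKM}. The main theorem of Droschl
\cite[Theorem 1]{Dro} states that all irreducible representations of the
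classical groups above do. For $\mathrm{GL}_N$ the same statement is part of
\cite[Th\'eor\`eme 6.1]{MS}, by M\'inguez and S\'echerre.

This note began as a search for a simpler proof of \cite[Theorem 1]{Dro}. We
give no such proof, because the statement is false, as is its analogue for
$\mathrm{GL}_N$.

\begin{maintheorem}\label{T:main}
In each of the following cases $G$ has an irreducible $\fl$-representation
with non-zero Iwahori-fixed vectors which does not lift.
\begin{enumerate}
\item $\ell$ is any banal prime with $182\,(\log_2(\ell+2))^2\le N$. Such
primes exist as soon as $N$ exceeds a bound depending only on $q$.
\item $q=3$, $\ell=65537$ and $21060<N<32768$. Here too $\ell$ is banal.
\end{enumerate}
\end{maintheorem}

The step of \cite{Dro} which fails is identified in Remark~\ref{R:gap}. Our
proof has three ingredients.

\textbf{Quiver Hecke algebras}

A completion of the affine Hecke algebra of $\mathrm{GL}_n$ over $\ZZ_\ell$
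contains a quiver Hecke algebra $R$ of Khovanov--Lauda and Rouquier
\cite{KL,Rou}. This comparison is due to Brundan--Kleshchev \cite{BK} and
Rouquier, and we reprove the case we need. Banality ensures that the quiver has
no cycle. It does not exclude $\ell$-torsion in quotients of $R$, which is a
ring defined over $\ZZ$ without reference to $q$.

\textbf{Divided differences}

Every positive integer $\kappa$ is obtained from the polynomial
$1\in\ZZ[x_1,\dots,x_5]$ in $O(\log\kappa)$ steps, each of which is a divided
difference or a multiplication by $x_1$ (Lemma~\ref{L:binary}).

\textbf{Torsion}

From such an expression we construct an algebra $R$ with
$n=O((\log\kappa)^2)$, a weight $\bi$ and a set of weights $\Xi$ with two
properties (Proposition~\ref{P:torsion}). In any module with no weight in $\Xi$,
the weight space of $\bi$ is killed by $\kappa$. And for $\ell\mid\kappa$ there
is such a module over $\mathbb F_\ell$ in which $\bi$ occurs. For $\kappa=\ell$
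this obstructs all lifts at once, whatever their cuspidal support, and the
obstruction survives induction to $G$.

The underlying phenomenon is Williamson's. In \cite{W1} he disproved the
conjecture of Kleshchev and Ram \cite{KR} that simple modules of quiver Hecke
algebras of finite type stay simple modulo every prime. He did so by relating it
to torsion in the intersection cohomology of Schubert varieties. In \cite{W2},
with an appendix joint with Kontorovich and McNamara, he showed that this
torsion grows exponentially; see \cite{BT} for recent work on its frequency. The
idea of realising iterated divided differences as torsion is taken from
\cite{W2}, and Lemma~\ref{L:euler} is an algebraic form of the Euler class
computation on a Bott--Samelson variety in \cite{W3}. What we add is the
consequence for $p$-adic groups, and a direct construction which uses neither
sheaves nor Soergel bimodules. No result of \cite{Dro,MS,W1,W2,W3} is used in
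our proofs.

The last section shows, by a standard spreading-out argument, that a weaker form
of the lifting statement is true.

\begin{maintheorem}\label{T:pos}
Let $K\subset G$ be a compact open subgroup. For all but finitely many primes
$\ell$, every irreducible $\fl$-representation $\pi$ of $G$ with $\pi^K\neq0$
lifts.
\end{maintheorem}

We do not prove that the excluded primes can be chosen independently of $K$, and
we have not tried to minimise the ranks in Theorem~\ref{T:main}.

\section{Preliminaries}

Put $q_1=q^2$ if $\mG$ is unitary and $q_1=q$ otherwise. Since $\mG(k)$ contains
$\mathrm{GL}_N(\mathbb F_{q_1})$, a banal prime $\ell$ is different from $p$,
and
\begin{equation}\label{E:order}
\text{the order of $q_1$ modulo $\ell$ is greater than $N$.}
\end{equation}
We write $s_r$ for the transposition $(r,r+1)$. On polynomials in
$x_1,x_2,\dots$ we set $\partial_rf=(f-s_rf)/(x_r-x_{r+1})$, and likewise for
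other sets of variables.

\subsection{Iwahori--Hecke algebras}\label{S:hecke}

Let $K$ be a compact open subgroup whose pro-order is invertible in the
coefficient field. Then $\pi\mapsto\pi^K$ is exact. It induces a bijection
between irreducible representations with $\pi^K\ne0$ and simple modules over the
Hecke algebra of $K$ \cite[I.6]{Vig96}. For banal $\ell$ this applies to an
Iwahori subgroup $I$ of $G^\circ$, the group of points of the identity component
of $\mG$.

Let $\cA_n=\ZZ_\ell[X_1^{\pm1},\dots,X_n^{\pm1}]$, and let $\cH_n$ be the affine
Hecke algebra of $\mathrm{GL}_n$ over $\ZZ_\ell$ with parameter $q_1$. Through
its faithful polynomial representation, $\cH_n$ is the algebra of operators on
$\cA_n$ generated by the multiplications and by
\begin{equation}\label{E:DL}
T_r=q_1+\frac{X_{r+1}-q_1X_r}{X_r-X_{r+1}}\,(1-s_r),\qquad 1\le r<n.
\end{equation}

Let $\cH$ be the Hecke algebra of $(G^\circ,I)$ over $\zl$. The relative Weyl
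group $W$ of $G^\circ$ is a group of signed permutations of $N$ coordinates, and
it contains $S_N$. We use the Bernstein presentation \cite[\S3]{Lus},
\cite{Vig16} in the following form. The algebra $\cH$ contains
$\cA=\zl[X_1^{\pm1},\dots,X_N^{\pm1}]$ and is a free right $\cA$-module with
basis $(T_w)_{w\in W}$. We have $T_wT_v=T_{wv}$ when lengths add, and
\begin{equation}\label{E:bern}
fT_w\in T_w\,w^{-1}(f)+\sum_{v\text{ shorter than }w}T_v\cA
\qquad(f\in\cA).
\end{equation}
For $n<N$, the subalgebra $\cH'=\bigoplus_{w\in S_n}T_w\cA$ is
$\cH_n\otimes_{\ZZ_\ell}\zl[X_{n+1}^{\pm1},\dots,X_N^{\pm1}]$.

\subsection{Quiver Hecke algebras}

Fix a multiset of $n$ integers, called \emph{colours}. A \emph{word} is an
ordering $\bu=(u_1,\dots,u_n)$ of this multiset. A permutation $w\in S_n$ acts
on words by moving the letter in position $r$ to position $w(r)$. Let
\[
\Pol=\bigoplus_{\bu}\ZZ[y_1,\dots,y_n]\,1_\bu ,
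\]
and let $e_\bu$ be the projection to the summand $\bu$. For
$f=\sum f_\bu1_\bu$ put
\[
(\psi_rf)_\bu=
\begin{cases}
\partial_r(f_\bu)&\text{if }u_{r+1}=u_r,\\
(y_{r+1}-y_r)\,s_r(f_{s_r\bu})&\text{if }u_{r+1}=u_r+1,\\
s_r(f_{s_r\bu})&\text{otherwise.}
\end{cases}
\]
The quiver Hecke algebra $R$ is the ring of operators on $\Pol$ generated by the
$e_\bu$, $y_r$ and $\psi_r$. It is graded by the change in polynomial degree.
Choose any reduced expression for each $w\in S_n$, and let $\psi_w$ be the
corresponding product of the $\psi_r$. Then
\begin{equation}\label{E:span}
e_\bv Re_\bu=\sum_{w\bu=\bv}\psi_w\,\ZZ[y_1,\dots,y_n]\,e_\bu .
\end{equation}
This is the spanning half of the basis theorem \cite[Theorem 3.7]{Rou},
\cite[Theorem 2.5]{KL}, where the signs are normalised differently. It is the
only fact about $R$ that we quote.

For the rest of this section, assume that the colours lie among $L$ consecutive
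integers and that $q_1$ has order greater than $L$ modulo $\ell$. Fix
$\xi\in\ZZ_\ell^\times$ and put
\[
\lambda_\bu=(\xi q_1^{u_1},\dots,\xi q_1^{u_n})\in(\mathbb F_\ell^\times)^n .
\]
Distinct words give distinct points. If $V$ is an $\cH_n$-module of finite
dimension over $\mathbb F_\ell$ or $\fl$, let $V_\bu$ be the generalised
eigenspace of $(X_1,\dots,X_n)$ for $\lambda_\bu$.

\begin{lemma}\label{L:compare}
\leavevmode
\begin{enumerate}
\item Let $D$ be an $R$-submodule of a finite-dimensional graded quotient of the
$R$-module $\Pol/\ell\Pol$. Then $D$ is an $\cH_n$-module with
$D_\bu=e_\bu D$ for all $\bu$.
\item Let $\Lambda$ be an $\cH_n\otimes\zl$-module, free of finite rank over
$\zl$. There is an $R$-module $M$ without $\ZZ$-torsion such that, for all
$\bu$, we have $e_\bu M\neq0$ if and only if $(\Lambda\otimes\fl)_\bu\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $Z=\cA_n^{S_n}$ is central in $\cH_n$, and $\cA_n$ is finite free over
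it. The points $\lambda_\bu$ form one $S_n$-orbit, so they define a maximal
ideal of $Z$. Let $\widehat Z$ be the completion at this ideal, and denote
$-\otimes_Z\widehat Z$ by a hat. By flatness $\widehat\cH_n$ acts faithfully on
\[
\widehat\cA_n=\bigoplus_\bu\ZZ_\ell[[y_1,\dots,y_n]]\,1_\bu,
\qquad X_r1_\bu=\xi q_1^{u_r}(1+y_r)1_\bu .
\]
Consider the fraction in \eqref{E:DL} on the summand $\bu$. Its numerator is a
unit times $y_{r+1}-y_r$ if $u_{r+1}=u_r+1$, and a unit otherwise. Its
denominator is a unit times $y_r-y_{r+1}$ if $u_{r+1}=u_r$, and a unit
otherwise. So in all cases
\[
e_\bu(T_r-q_1)=g\,e_\bu\psi_r+g'e_\bu
\]
for power series $g,g'$ with $g$ invertible. Hence $\widehat\cH_n$ is the ring
of operators generated by $\widehat\cA_n$ and the $\psi_r$. In particular it
contains $R$.

(1) The quotient map kills $\ell\Pol$ and all polynomials of large degree. It
therefore extends to $\widehat\cA_n$, with kernel stable under $\widehat\cH_n$.
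On the quotient every power series acts as a polynomial over $\ZZ$, so $D$ is
stable under $\widehat\cH_n$. The $y_r$ act nilpotently, whence
$D_\bu=e_\bu D$.

(2) As $\cH_n$ is finitely generated, $\Lambda=\Lambda_0\otimes_\cO\zl$ for an
$\cH_n$-stable lattice $\Lambda_0$ over the ring of integers $\cO$ of a finite
extension of $\mathbb Q_\ell$. The rings $Z$ and $\cA_n$ act on $\Lambda_0$
through finite $\ZZ_\ell$-algebras, which are products of complete local rings.
So the $\widehat\cH_n$-module $M=\widehat\Lambda_0$ is a direct summand of
$\Lambda_0$, and $e_\bu M$ is a free $\cO$-module with
$e_\bu M\otimes_\cO\fl=(\Lambda\otimes\fl)_\bu$.
\end{proof}

\section{Divided differences}

By an \emph{expression of size $d$} for a positive integer $\kappa$ we mean an
identity
\begin{equation}\label{E:expr}
\kappa=\theta_1\theta_2\cdots\theta_{2d}(1)\quad\text{in }\ZZ[x_1,\dots,x_5],
\end{equation}
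where $d$ of the operators $\theta_c$ are multiplication by $x_1$, and the other
$d$ belong to $\{\partial_1,\dots,\partial_4\}$.

\begin{lemma}\label{L:binary}
Every positive integer $\kappa$ has an expression of size at most $11b-5$, where
$b=\lfloor\log_2(\kappa+2)\rfloor$. The integer $65537$ has one of size $115$.
\end{lemma}

\begin{proof}
Put $\omega_i=x_1+\dots+x_i$, with $\omega_0=0$, and
$C_j=\partial_{j-1}\cdots\partial_1x_1^{j-1}$. We claim that
\[
C_j\omega_i=\omega_i\quad(i\ge j),\qquad
C_j\omega_i=\omega_j+\omega_{i-1}\quad(1\le i<j).
\]
The complete symmetric polynomials satisfy
$\partial_ih_m(S,x_i)=h_{m-1}(S,x_i,x_{i+1})$ for any set $S$ of variables other
than $x_i,x_{i+1}$. In particular $C_j(1)=1$. Multiplication by $\omega_i$
commutes with $\partial_r$ for $r\ne i$, which gives the first formula. For
$i<j$ the Leibniz rule gives
\[
\partial_i\cdots\partial_1(x_1^{j-1}\omega_i)
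=h_{j-i}(x_1,\dots,x_{i-1},x_{i+1})+\omega_i\,h_{j-i-1}(x_1,\dots,x_{i+1}).
\]
The operator $\partial_{j-1}\cdots\partial_{i+1}$ sends this to
$(\omega_j-x_i)+\omega_i$, which proves the claim.

It follows that $\alpha=C_2C_4$ and $\beta=C_4C_3^2$ fix $\omega_4$, and that
\[
\alpha\omega_2=\omega_2+\omega_4,\qquad \beta\omega_2=2\omega_2+2\omega_4 .
\]
For a product $\Theta$ of copies of $\alpha$ and $\beta$, put
$v(\Theta)=\partial_4\Theta\omega_2+2$. As $\partial_4\omega_2=0$ and
$\partial_4\Theta\omega_4=1$, we have
\[
v(1)=2,\qquad v(\Theta\alpha)=v(\Theta)+1,\qquad v(\Theta\beta)=2v(\Theta).
\]
Following the binary digits of $\kappa+2$, we reach $v(\Theta)=\kappa+2$ with
$b-1$ factors $\beta$ and at most $b$ factors $\alpha$. Then
$\kappa=\partial_4\,\Theta\,\partial_1x_1^2(1)$. Each $\alpha$ contributes $4$
to the size and each $\beta$ contributes $7$, so the size is at most
$2+4b+7(b-1)$. For $\kappa=65537$ take
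$\Theta=\beta^{14}\alpha\beta\alpha$.
\end{proof}

\section{Torsion}\label{S:torsion}

In this section we work over $\ZZ$ and fix an expression \eqref{E:expr}. Let
$c_1<\dots<c_d$ be the indices $c$ with $\theta_c=x_1$. The polynomial
$\theta_{c_j+1}\cdots\theta_{2d}(1)$ is non-zero of degree $c_j-2j$, so
$c_j\ge2j$.

\subsection{Three words}

Take $d$ \emph{upper rows} $a_1,\dots,a_d$ and five \emph{lower rows}
$1,\dots,5$, ordered by $a_1<\dots<a_d<1<\dots<5$. Attach to them the intervals
of integers
\[
\Delta_{a_j}=[c_j,\;3d+1-j],\qquad \Delta_i=[1-i,\;2d].
\]
A \emph{box} of colour $c$ is a pair $(\rho,c)$, where $\rho$ is a row and
$c\in\Delta_\rho$. Let $R$ be the algebra attached to the multiset of the
colours of all boxes. These colours lie in $[-4,3d]$. The number of boxes is
$n=10d+15+\sum_j(3d+2-j-c_j)$, so
\begin{equation}\label{E:size}
10d+15\le n\le\tfrac32(d+2)(d+5).
\end{equation}

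We identify a word with a total order on the boxes in which the boxes of each
colour appear in the order of their rows. In each summand of $\Pol$ we write
$y_{\rho,c}$ for the variable at the position of $(\rho,c)$. An \emph{ascent} of
a word is a pair of boxes $(\rho,c-1),(\rho',c)$ which appear in this order, not
necessarily next to each other. Its \emph{factor} is
$y_{\rho',c}-y_{\rho,c-1}$.

Given words $\bu$ and $\bv$, let $w$ move each box from its position in $\bu$ to
its position in $\bv$, and put $\phi_{\bv\bu}=\psi_we_\bu$. In a reduced
expression of $w$ two boxes cross at most once, and boxes of the same colour do
not cross. So, in the variables $y_{\rho,c}$ and for any reduced expression,
\begin{equation}\label{E:transport}
\phi_{\bv\bu}(f1_\bu)=fg\,1_\bv,
\end{equation}
where $g$ is the product of the factors of those ascents of $\bv$ which are not
ascents of $\bu$.

\emph{The word $\bi$} lists the rows one after another, each by increasing
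colour. Its ascents are the pairs $(\rho,c-1),(\rho',c)$ with $\rho\le\rho'$.
The positions which a row occupies in $\bi$ form its \emph{block}. We call $r$
\emph{inner} if $r$ and $r+1$ lie in the same block.

\emph{The word $\bh$} lists the upper rows as $\bi$ does, and then the lower
boxes by increasing colour. It has all the ascents of $\bi$. The factors of its
other ascents have product
\[
Q=\prod_{c=-3}^{2d}Q_c,\qquad
Q_c=\prod_{\max(1,1-c)\le i<i'\le5}(y_{i,c}-y_{i',c-1}).
\]

\emph{The word $\bj$} is chosen so that its ascents are those of $\bi$ and one
more for each $c\in[1,2d]$, namely
\[
(i+1,c-1),(i,c)\ \text{ if }\theta_c=\partial_i,\qquad\qquad
(1,c-1),(a_j,c)\ \text{ if }c=c_j .
\]
Such a word exists. Indeed, the two boxes named are neighbours in the
restriction of $\bi$ to the colours $c-1$ and $c$. Exchanging them gives the
required order on the boxes of these two colours, and does not change the order
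within a colour. One can therefore build $\bj$ by inserting the colours one at a
time, in increasing order.

For $\theta_c=\partial_i$ put $\eta_c=y_{i,c}-y_{i+1,c-1}$. The factors of the
two kinds of new ascents of $\bj$ have products
\[
Y=\prod_{\theta_c\ne x_1}\eta_c,\qquad
E=\prod_{j=1}^d(y_{a_j,c_j}-y_{1,c_j-1}).
\]
Both have degree $d$.

\begin{lemma}\label{L:loop}
There are $\gamma\in e_\bj Re_\bi$ of degree $d$ and $\gamma'\in e_\bi Re_\bj$
of degree $-d$ such that $\gamma(1_\bi)=E1_\bj$ and $\gamma'(Y1_\bj)=1_\bi$.
\end{lemma}

\begin{proof}
The lower boxes of colour $c$ are consecutive in $\bh$. So $e_\bh Re_\bh$
contains the divided difference $\partial^{(c)}$ attached to the longest
permutation of their variables. As a polynomial in these variables, $Q_c$ is
$\prod_iy_{i,c}^{5-i}$ plus terms of smaller degree. Hence
$\partial^{(c)}Q_c=1$. The $Q_{c'}$ with $c'<c$ do not involve these variables,
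so $\partial=\partial^{(-3)}\cdots\partial^{(2d)}$ sends $Q$ to $1$.

By \eqref{E:transport}, the operators $\phi_{\bh\bi}$, $\phi_{\bj\bh}$,
$\phi_{\bh\bj}$ and $\phi_{\bi\bh}$ multiply by $Q$, $E$, $Q/Y$ and $1$
respectively. Take $\gamma=\phi_{\bj\bh}\,\partial\,\phi_{\bh\bi}$ and
$\gamma'=\phi_{\bi\bh}\,\partial\,\phi_{\bh\bj}$.
\end{proof}

\subsection{A quotient of the polynomial representation}

A \emph{labelling} of a word is a way of writing it as a shuffle of the
intervals $\Delta_\rho$. That is, it is a map $t$ from positions to rows such
that, for each $\rho$, the letters labelled $\rho$ are the elements of
$\Delta_\rho$ in increasing order.

\begin{lemma}\label{L:labels}
\leavevmode
\begin{enumerate}
\item The word $\bi$ has exactly one labelling. For inner $r$, the word
$s_r\bi$ has none.
\item In a labelling of $\bj$, each upper box and each box of colour $\le0$ is
labelled by its own row. For $1\le c\le2d$, the boxes $(1,c),\dots,(5,c)$ carry
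the same sequence of labels as $(1,c-1),\dots,(5,c-1)$, except that the entries
$i$ and $i+1$ may be exchanged if $\theta_c=\partial_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider a labelling of a word obtained from $\bi$ by permuting letters
within blocks. The last colour of $\Delta_{a_j}$ occurs only in the blocks
$a_1,\dots,a_j$, so all labels $a_j$ lie in these blocks. By induction on $j$
they fill the block $a_j$. The first colour of $\Delta_i$ occurs only in the
blocks $i,\dots,5$, so by descending induction the labels $i$ fill the block
$i$. Thus the labelling is determined, and the word is $\bi$.

(2) Two successive boxes with the same label form an ascent. Suppose that the
labels $a_1,\dots,a_{j-1}$ fill their own rows. The only remaining box of colour
$3d+1-j$ is in row $a_j$, so it is labelled $a_j$. For $c>c_j$, each ascent
ending at $(a_j,c)$ begins in a row $\le a_j$. By descending induction on $c$,
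the label $a_j$ fills its row.

So the lower boxes carry the lower labels. In passing from colour $c-1$ to
colour $c$, such a label cannot move to a smaller row, except from $i+1$ to $i$
when $c\ge1$ and $\theta_c=\partial_i$. The label $i$ begins at colour $1-i$,
which occurs only in the rows $i,\dots,5$. By descending induction on $i$, it
stays in row $i$ up to colour $0$. Finally, let $c\geq1$. A permutation of
$\{1,\dots,5\}$ which decreases no element is the identity, and one whose only
decrease is $i+1\mapsto i$ is $s_i$.
\end{proof}

Let $\ZZ[z]$ be the polynomial ring with one variable $z_\rho$ of degree $1$ for
each row. The \emph{value} of $f\in\Pol[z]=\Pol\otimes\ZZ[z]$ at a labelling $t$
of $\bu$ is $f_\bu(z_{t(1)},\dots,z_{t(n)})\in\ZZ[z]$. Let $J$ consist of the
$f$ which vanish at all labellings of all words.

Then $J$ is a graded $R$-submodule. Only stability under $\psi_r$ needs an
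argument, so let $f\in J$ and let $t$ be a labelling of $\bu$. If
$t(r)=t(r+1)$, then $u_{r+1}=u_r+1$ and the factor $y_{r+1}-y_r$ vanishes at
$t$. Otherwise $t\circ s_r$ is a labelling of $s_r\bu$, and $y_r-y_{r+1}$ does
not vanish at $t$. In both cases $\psi_rf$ vanishes at $t$. We define
\[
P=\Pol[z]\Big/\Big(J+\sum_\rho z_\rho\Pol[z]\Big).
\]
This is a graded quotient of the $R$-module $\Pol$, and each $e_\bu P$ is a
quotient ring of $\ZZ[y_1,\dots,y_n]$. Since $\Pol[z]/J$ embeds in a free
$\ZZ[z]$-module of finite rank, $P$ is finitely generated over $\ZZ$. By
Lemma~\ref{L:labels}(1),
\begin{equation}\label{E:top}
e_\bi P=\ZZ1_\bi\cong\ZZ,\qquad e_{s_r\bi}P=0\quad\text{for inner }r.
\end{equation}

\begin{lemma}\label{L:euler}
In the ring $e_\bj P$ we have $E=(-1)^d\kappa\,Y$.
\end{lemma}

\begin{proof}
For $f\in\ZZ[x_1,\dots,x_5]$ and $0\le c\le 2d$, write
$f^{(c)}=f(y_{1,c},\dots,y_{5,c})\in e_\bj P$. Lemma~\ref{L:labels}(2) gives the
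following relations in $e_\bj P$.
\begin{itemize}
\item The variables of the upper boxes and of the boxes of colour $0$ vanish.
\item If $\theta_c=x_1$, then $f^{(c)}=f^{(c-1)}$ for all $f$.
\item If $\theta_c=\partial_i$, then $f^{(c)}=f^{(c-1)}$ for all $s_i$-invariant
$f$.
\end{itemize}
Let $B_c$ be the graded subring generated by the $f^{(c')}$ with $c'\le c$. Let
$Y_c$ be the product of the $\eta_{c'}$ with $c'\le c$, and let
$E_c=\prod_{c_j\le c}y_{1,c_j-1}$. Thus $Y=Y_{2d}$ and $E=(-1)^dE_{2d}$. Denote
the numbers of factors of $Y_c$ and $E_c$ by $\deg Y_c$ and $\deg E_c$.

The ring $B_0$ is concentrated in degree $0$, and $B_c=B_{c-1}$ if
$\theta_c=x_1$. If $\theta_c=\partial_i$, then $\partial_if$ and
$f-x_i\partial_if$ are $s_i$-invariant, so
\begin{equation}\label{E:step}
f^{(c)}\in\eta_c\,(\partial_if)^{(c-1)}+B_{c-1}.
\end{equation}
In this case $B_c=B_{c-1}+\eta_cB_{c-1}$. By induction, $B_c$ vanishes in
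degrees above $\deg Y_c$.

We claim that, for $f$ homogeneous of degree $\deg Y_c-\deg E_c$,
\[
E_c\,f^{(c)}=\theta_1\cdots\theta_c(f)\cdot Y_c .
\]
Note that $\theta_1\cdots\theta_c(f)$ is an integer. The claim is clear for
$c=0$. If $\theta_c=x_1$, the left side equals $E_{c-1}(x_1f)^{(c-1)}$. If
$\theta_c=\partial_i$, then by \eqref{E:step} it equals
$\eta_cE_{c-1}(\partial_if)^{(c-1)}$ plus an element of $B_{c-1}$ of degree
$\deg Y_{c-1}+1$, and such an element is zero. In both cases the claim follows
by induction. Now take $c=2d$ and $f=1$.
\end{proof}

\subsection{The obstruction}

Let $\Xi=\{\bj\}\cup\{s_r\bi: r\text{ inner}\}$.

\begin{prop}\label{P:torsion}
\leavevmode
\begin{enumerate}
\item If $M$ is an $R$-module with $e_\bu M=0$ for all $\bu\in\Xi$, then
$\kappa\,e_\bi M=0$.
\item For a prime $\ell\mid\kappa$, the submodule $D=R1_\bi$ of $P/\ell P$
satisfies $e_\bi D\ne0$ and $e_\bu D=0$ for all $\bu\in\Xi$.
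\end{enumerate}
\end{prop}

\begin{proof}
Let $\cI$ be the two-sided ideal of $R$ generated by the $e_{s_r\bi}$ with $r$
inner. It is graded, and it kills $P$ by \eqref{E:top}. Call $w\in S_n$ a
\emph{shuffle} if it is increasing on each block. A shuffle $w$ carries the
labelling of $\bi$ to a labelling of $w\bi$, from which $w$ can be recovered.
Any other $w$ has a reduced expression ending in $s_r$ with $r$ inner. We choose
such an expression, so that $\psi_we_\bi\in\cI$.

(1) By Lemma~\ref{L:labels}(1), the only shuffle fixing $\bi$ is the identity.
So \eqref{E:span} gives $e_\bi Re_\bi\subset\ZZ[y_1,\dots,y_n]e_\bi+\cI$. The
element $\gamma'\gamma$ has degree $0$, hence $\gamma'\gamma\in me_\bi+\cI$ for
some $m\in\ZZ$. We compute $m$ in $P$, using Lemmas~\ref{L:loop} and
\ref{L:euler}:
\[
m1_\bi=\gamma'(E1_\bj)=(-1)^d\kappa\,\gamma'(Y1_\bj)=(-1)^d\kappa\,1_\bi .
\]
Thus $m=\pm\kappa$ by \eqref{E:top}. Both $\cI$ and
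$\gamma'\gamma=\gamma'e_\bj\gamma$ kill $M$, so $\kappa e_\bi$ does too.

(2) By \eqref{E:top} and \eqref{E:span}, it suffices to show that
$\psi_w1_\bi\in\kappa P$ for each shuffle $w$ with $w\bi=\bj$, for a reduced
expression of our choice. By Lemma~\ref{L:labels}(2), $w$ moves each upper box
to its own position in $\bj$. Let $\bj'$ be the word which lists first the upper
boxes in the order of $\bi$, and then the lower boxes in the order of $\bj$.
Then $w=w_1w_2$, where $w_2$ permutes only the positions of the lower boxes,
$w_2\bi=\bj'$, and $w_1$ moves each box from its position in $\bj'$ to its
position in $\bj$.

The permutation $w_1$ preserves the order of the lower positions, so the lengths
of $w_1$ and $w_2$ add. We may therefore take
$\psi_we_\bi=\phi_{\bj\bj'}\psi_{w_2}e_\bi$. By \eqref{E:transport},
$\phi_{\bj\bj'}$ multiplies by $E$. Hence $\psi_w1_\bi\in E\cdot e_\bj P$, which
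lies in $\kappa P$ by Lemma~\ref{L:euler}.
\end{proof}

\section{Representations without a lift}

\begin{theorem}\label{T:nolift}
Let $\ell$ be a banal prime which has an expression of size $d$, and assume
$N>\frac32(d+2)(d+5)$. Then $G$ has an irreducible $\fl$-representation $\pi$
with $\pi^I\ne0$ which does not lift.
\end{theorem}

\begin{proof}
Apply Section~\ref{S:torsion} with $\kappa=\ell$, and put $L=3d+5$. By
\eqref{E:size} we have $2L<n<N$. So by \eqref{E:order} the order of $q_1$ modulo
$\ell$ exceeds $2L$, and Lemma~\ref{L:compare} applies. We take $\xi=q_1^5$. The
coordinates of all $\lambda_\bu$ then lie in
$\Sigma=\{q_1,q_1^2,\dots,q_1^L\}\subset\mathbb F_\ell^\times$, and
\begin{equation}\label{E:sigma}
1\notin\Sigma,\qquad\Sigma\cap\Sigma^{-1}=\emptyset .
\end{equation}
Consider the following condition on a finite-dimensional
$\cH_n\otimes\fl$-module $V$:
\begin{equation}\label{E:bad}
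V_\bi\ne0\qquad\text{and}\qquad V_\bu=0\ \text{ for all }\bu\in\Xi .
\end{equation}

We first show that an irreducible $\pi$ does not lift if $\pi^I$ satisfies
\eqref{E:bad}. Suppose that $\pi\cong\fo\otimes\fl$. Averaging over $I$ is
defined over $\zl$, so $\Lambda=\fo^I$ is a direct summand of $\fo$ with
$\Lambda\otimes\fl\cong\pi^I$. It is projective over the local ring $\zl$, hence
free, and it has finite rank by admissibility. Lemma~\ref{L:compare}(2) gives an
$R$-module $M$ without $\ZZ$-torsion such that $e_\bi M\ne0$ and $e_\bu M=0$ for
all $\bu\in\Xi$. This contradicts Proposition~\ref{P:torsion}(1).

It remains to construct such a $\pi$. Take the module $D$ of
Proposition~\ref{P:torsion}(2) and extend scalars to $\fl$. By
Lemma~\ref{L:compare}(1), it is an $\cH_n$-module which satisfies \eqref{E:bad},
and $D=\bigoplus_\bu D_\bu$. Make it an $\cH'$-module by letting
$X_{n+1},\dots,X_N$ act as $1$, and put
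\[
V=\cH\otimes_{\cH'}D=\bigoplus_wT_w\otimes D,
\]
where $w$ runs over the elements of $W$ which are shortest in their coset
$wS_n$. Filter $V$ by the length of $w$. Then \eqref{E:bern} shows that the
eigenvalues of $(X_1,\dots,X_N)$ on $V$ are the points
$w(\lambda_\bu,1,\dots,1)$ with $D_\bu\ne0$.

Suppose that the first $n$ coordinates of such a point lie in $\Sigma$. By
\eqref{E:sigma}, $w=w'v$, where $v\in S_n$ and $w'$ fixes the first $n$
coordinates. The element $w'$ fixes the simple roots of $S_n$, so it is shortest
in its coset, and therefore $v=1$. Consequently $V_\bu\ne0$ if and only if
$D_\bu\ne0$. So $V$ satisfies \eqref{E:bad}, and hence so does one of its
composition factors as an $\cH$-module. This factor is $(\pi^\circ)^I$ for an
irreducible representation $\pi^\circ$ of $G^\circ$. If $G=G^\circ$, take
$\pi=\pi^\circ$.

If $G$ is orthogonal, choose $\varepsilon\in G\smallsetminus G^\circ$ as
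follows. In odd dimension let $\varepsilon=-1$. In even dimension let
$\varepsilon$ exchange the two vectors of the $N$-th hyperbolic pair. Then
$\varepsilon$ normalises the standard torus, Borel subgroup and Iwahori
subgroup. Since $n<N$, it fixes $\cH_n$ pointwise. Let $\pi$ be an irreducible
subrepresentation of $\mathrm{Ind}_{G^\circ}^G\pi^\circ$. Its restriction to
$G^\circ$ is a sum of copies of $\pi^\circ$ and of its $\varepsilon$-conjugate.
So the $\cH_n$-module $\pi^I$ is a non-zero sum of copies of $(\pi^\circ)^I$,
and it satisfies \eqref{E:bad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(1) Let $b=\lfloor\log_2(\ell+2)\rfloor$. By Lemma~\ref{L:binary} we may take
$d\le11b-5$. Then
\[
\tfrac32(d+2)(d+5)<\tfrac32(11b)^2<182\,b^2\le N,
\]
so Theorem~\ref{T:nolift} applies. For the existence of $\ell$, note that
$|\mG(k)|\le2^x$ with $x=2(2N+1)^2\log_2q$. By Chebyshev's estimate, the product
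of the primes up to $x$ exceeds $2^x$ when $x$ is large. So for large $N$ there
is a banal prime $\ell\le x$, and it satisfies the required inequality.

(2) We may take $d=115$, and $\frac32\cdot117\cdot120=21060$. The prime
$\ell=2^{16}+1$ is $1$ modulo $4$ and $2$ modulo $3$. By quadratic reciprocity,
$3$ and $-3$ are non-squares modulo $\ell$, so both have order $2^{16}$. Every
prime factor of $|\mG(\mathbb F_3)|$ other than $3$ divides $(\pm3)^i-1$ for
some $1\le i\le2N+1<2^{16}$. Hence $\ell$ is banal, and Theorem~\ref{T:nolift}
applies.
\end{proof}

\begin{rem}\label{R:gap}
The argument of \cite{Dro} rests on the second assertion of its Lemma 3.7
(Lemma 1 of its introduction). This says that the image of a certain
intertwining operator commutes with reduction modulo $\ell$. The proof places
the operator in a one-parameter family, and draws its conclusion from the fact
that the determinant has no zero congruent to $1$ other than $T=1$. But this
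fact does not control the rank at $T=1$. The matrix
\[
\begin{pmatrix}T-1&\ell\\0&T-1\end{pmatrix}
\]
is invertible for all $T\ne1$. At $T=1$ it has rank one in characteristic zero
and rank zero modulo $\ell$.

The application to Howe duality in \cite[\S7]{Dro} relies on the same lemma, but
needs the irreducibility of the reduction only for particular representations.
Theorem~\ref{T:main} does not refute the statements of that section.
\end{rem}

\section{Lifting for almost all primes}

We use two standard results.

The first is the decomposition by depth \cite[II.5]{Vig96},
\cite[Appendix A]{Dat}. The category of smooth $\ZZ[1/p][G^\circ]$-modules is a
product of subcategories, each of which has a finitely generated projective
generator. The finitely generated module $\ZZ[1/p][G/K]$ has components in only
finitely many of them. Hence every sufficiently small compact open subgroup $K'$
has the following property.
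\begin{itemize}
\item[$(*)$] If a smooth $\ZZ[1/p][G]$-module is generated by its $K$-fixed
vectors, then each of its non-zero subquotients has a non-zero $K'$-fixed
vector.
\end{itemize}

The second is due to Bernstein \cite{Ber}. Let $K'$ be a principal congruence
subgroup of $G^\circ$, and let $A$ be the Hecke algebra of $(G,K')$ over
$\ZZ[1/p]$. Then $A$ is a finitely generated algebra, by the Cartan
decomposition. Moreover there is an $h_0$ such that $\dim\tau^{K'}\le h_0$ for
all irreducible complex representations $\tau$ of $G$.

\begin{proof}[Proof of Theorem~\ref{T:pos}]
We may shrink $K$ to a pro-$p$ group. Choose a principal congruence subgroup
$K'\subset K$ satisfying $(*)$. The complex modules $\tau^{K'}$ separate the
elements of $A$ \cite[\S2]{BZ}. By the Amitsur--Levitzki theorem \cite{AL}, the
$h\times h$ matrices over a field satisfy the standard polynomial identity of
degree $2h_0$ exactly when $h\le h_0$. So $A$ satisfies this identity. By
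Burnside's theorem, its finite-dimensional simple modules over any algebraically
closed field have dimension at most $h_0$.

For $h\le h_0$, let $S_h$ be the finitely generated commutative
$\ZZ[1/p]$-algebra which represents homomorphisms from $A$ to $h\times h$
matrices. Its $\ZZ$-torsion is a finitely generated ideal, so it involves only
finitely many primes. We exclude these primes, for all $h\le h_0$, and also $p$.

For any other $\ell$, every homomorphism $S_h\to\fl$ lifts to $\zl$. Indeed,
$\ell$ is not a zero divisor in the completion of $S_h$ at the kernel, so it is
part of a system of parameters. Dividing by the other parameters and then by a
minimal prime gives a local domain which is finite and flat over $\ZZ_\ell$. It
embeds in $\zl$, compatibly with the given embedding of its residue field.

Now let $\pi$ be irreducible over $\fl$ with $\pi^K\ne0$. It is admissible
\cite[II.2.8]{Vig96}, so $\pi^{K'}$ is a simple module of dimension at most
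$h_0$. By the previous paragraph $\pi^{K'}\cong\Lambda\otimes_\cO\fl$, where
$\cO$ is the ring of integers of a finite extension of $\mathbb Q_\ell$ and
$\Lambda$ is an $A\otimes\cO$-module which is finite free over $\cO$. The module
$\Lambda[1/\ell]$ is absolutely simple, because its reduction is. So it equals
$\tau^{K'}$ for an irreducible representation $\tau$ over $\cO[1/\ell]$. The
idempotent of $K$ does not kill $\pi^{K'}$, hence $\tau^K\ne0$. By $(*)$, the
representation $\tilde\pi=\tau\otimes\ql$ is irreducible. In particular $\tau$
is admissible.

Let $\fo\subset\tau$ be the $\cO[G]$-module generated by $\Lambda$. It spans
$\tau$, and $\fo^{K'}=\Lambda$. So $\bigcap_m\ell^m\fo$ is a proper
subrepresentation of $\tau$, hence zero. Thus $\fo$ contains no line. As $\cO$
is complete, the invariants of $\fo$ under each principal congruence subgroup
form a finitely generated $\cO$-module. Each of these modules is a direct
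summand of the next, so $\fo$ is free.

Finally, $\fo\otimes_\cO\fl$ is a subquotient of the $\ZZ[1/p][G]$-module
$\tilde\pi$, and its $K'$-invariants form the simple module $\pi^{K'}$. By
$(*)$ it is irreducible, and so it is isomorphic to $\pi$.
\end{proof}

\end{document}
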